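\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tb}{\overline{\mathcal{T}}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\disp}{\mathrm{disp}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}

\title{\bf Weak and almost sure invariance principles\\ for the Discrete Cylindric Poisson Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place independent Poisson processes of intensities $n_k$ on successive circles of a cylinder, and link each point to the nearest point of the next circle. Coupier, Marckert and Tran gave a sufficient condition for this tree, shifted vertically, to converge in distribution to the cylindric Brownian web (CBW). We determine all the intensities and heights for which this convergence holds. When $\inf n_k>0$, suitable heights exist if and only if $n_k\to\infty$ and $\sum n_k^{-2}=\infty$. We then prove an almost sure version. If moreover $n_k$ exceeds a fixed power of $\log k$, the whole tree can be coupled with a single CBW so that, above height $t$, their Hausdorff distance for the uniform norm on infinite paths tends to $0$ almost surely as $t\to\infty$. For monotone intensities, no such coupling exists unless $n_k/\log k\to\infty$. The main estimate is a coupling with polynomially small error that fails with stretched exponentially small probability. It rests on an isoperimetric inequality for the CBW.

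\smallskip\noindent
\textbf{Keywords:} Brownian web, Poisson tree, strong approximation, isoperimetric inequality.

\noindent
\textbf{AMS classification:} Primary 60F15, 60F17, 60D05. Secondary 60J65.
\end{abstract}

\section{Introduction}

The Brownian web \cite{Arratia,TW,FINR} describes the scaling limit of many directed forests in the plane; see the survey \cite{SSS}. For the radial forests of \cite{CV,FVV} it appears as a local limit, in a thin cone. To obtain global limits, Coupier, Marckert and Tran \cite{CMT} moved the problem to the cylinder and defined there the cylindric Brownian web (CBW). Their main convergence result \cite[Th.~5.1]{CMT} concerns the Discrete Cylindric Poisson Tree, a variant of the model of Coletti and Valencia \cite{CV} whose $k$-th circle carries a Poisson process of intensity $n_k$. They assume that, for some positive sequence $f_k\to0$,
\begin{equation}\label{CMT}
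\sum_k e^{-n_kf_k}<\infty\qquad\text{and}\qquad\sum_k n_k^{-2}=\infty,
\end{equation}
and show that the heights of the circles can be chosen so that the shifted tree converges in distribution to the CBW. The first condition amounts to $\sum e^{-cn_k}<\infty$ for all $c>0$.

Related results are known for compositions of i.i.d.\ monotone maps. Norris and Turner \cite{NT} proved the convergence of localized disturbance flows on the circle in a flow topology. Chen, Li, Procaccia and Zong \cite{CLPZ} recently obtained it in the Hausdorff topology on sets of paths. Khanin and Li \cite{KL} gave a power law rate for the time-one map on the line, and rates for disturbance flows are studied in \cite{Rates}.

We improve both the hypothesis and the conclusion of \cite[Th.~5.1]{CMT}. Theorem \ref{th:weak} replaces \eqref{CMT} by a necessary and sufficient condition. Theorem \ref{th:as} replaces convergence in distribution by almost sure convergence, uniformly on the whole half cylinder, once $n_k$ grows like a large power of $\log k$. We know of no earlier result of the latter kind for a Brownian web.

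Almost sure convergence requires very small failure probabilities. If $n_k=k^\alpha$, the intensity at height $t$ is of order $t^{\alpha/(1-2\alpha)}$, so a fixed negative power of the intensity is not summable in $t$ when $\alpha$ is small. In a direct coupling, such as that of \cite{KL}, each path follows its own Brownian motion. It breaks down when two paths come close and merge in one model only, and this has polynomial probability. We proceed differently. We first show that the two laws agree up to a factor close to $1$, even on very rare events, provided events are slightly enlarged. An isoperimetric inequality then absorbs this factor in a further enlargement, and Strassen's theorem produces the coupling.

Section \ref{s:model} contains the definitions and the statements, and Section \ref{s:basic} some estimates common to the tree and the CBW. The coupling on a bounded window is built in Section \ref{s:window}. The criterion for convergence in distribution is deduced in Section \ref{s:weak}. In Section \ref{s:as} we glue infinitely many windows together, keeping control of the winding around the cylinder.

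\section{Cylindric Brownian Web and Discrete Cylindric Poisson Tree}\label{s:model}

\subsection{Paths and distances}

We represent a set of paths on the cylinder by the set of all their lifts to $\R$. A path $\pi$ on a time interval $I$ has a birth time $t_\pi\in I$, and is extended by a constant before $t_\pi$. Put
\[
d(\pi,\pi')=|t_\pi-t_{\pi'}|\vee\sup_{t\in I}|\pi(t)-\pi'(t)|,
\]
and let $D$ be the corresponding Hausdorff distance. For a set of paths $\chi$, we denote by $\chi_I$ the set of restrictions to $I$ of its paths born no later than $\sup I$.

Convergence in distribution on the half cylinder refers to the closures of the sets of paths, and to the weaker Hausdorff distance built on
\[
d_O(\pi,\pi')=|\tanh t_\pi-\tanh t_{\pi'}|\vee\sup_{t\ge0}\frac{d_{\R/\Z}(\pi(t),\pi'(t))}{1+t}.
\]
The weight $1/(1+t)$ is not written in \cite{CMT}. We include it, as in \cite{FINR}, because Brownian paths have no limit at infinity.

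Let $\W$ be the CBW. We use the following standard facts; see \cite[Sec.~2.2]{CMT} and \cite[Sec.~2]{SSS}. Its paths do not cross, its law is translation invariant, and its restrictions to intervals with disjoint interiors are independent. The paths born before a fixed time occupy countably many points at that time, and a.s.\ a unique path leaves each of them. Finitely many paths can be built from independent Brownian motions (BMs), each followed until it meets modulo $1$ a path of smaller index. Finally, the time needed for all the paths issued from a given height to coalesce modulo $1$ has an exponential tail \cite[Prop.~3.10]{CMT}, \cite[Sec.~4]{NT}.

\subsection{The tree and the main results}

Let $0=h_0<h_1<\cdots$ tend to infinity and let $n_k>0$. The $k$-th \emph{slice} is the circle at height $h_k$. It carries a Poisson process $\Xi_k$ of intensity $n_k$, and these processes are independent. Let $F_k(x)$ be the point of the periodic lift of $\Xi_k$ nearest to $x$ (the right one in case of a tie), with $F_k(x)=x$ if $\Xi_k$ is empty. The \emph{ancestor line} of $(x,h_j)$ is the piecewise linear path through the points $(F_k\circ\dots\circ F_{j+1}(x),h_k)$, $k\ge j$. The tree $\T$ is the set of ancestor lines of the Poisson points. The shifted tree $\T^{(j)}$ consists of the lines issued from $\bigcup_{k\ge j}\Xi_k$, translated by $(0,-h_j)$.

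The steps of an ancestor line are independent. The $k$-th one is distributed as $\xi_k=\Lambda_k\ind_{|\Lambda_k|\le1/2}$, where $\Lambda_k$ has density $n_ke^{-2n_k|x|}$. Put
\[
\sigma_k^2=\E\xi_k^2=\frac{1-e^{-n_k}(1+n_k+n_k^2/2)}{2n_k^2}\le\min\Big(\frac{n_k}4,\frac1{2n_k^2}\Big),\qquad V_k=\sigma_1^2+\dots+\sigma_k^2 .
\]

\begin{theo}\label{th:weak}
The sequence $\T^{(j)}$ converges in distribution to $\W_{[0,\infty)}$ if and only if the following two conditions hold.
\begin{itemize}
\item[(A)] $V_k\to\infty$, and for every $A>0$, $\ \sum_{k:\,t<V_k\le t+1}n_k\ind_{n_k\le A}\to0$ as $t\to\infty$.
\item[(B)] For every $L>0$, $\ \max\{|(h_k-h_j)-(V_k-V_j)|:\ 0\le V_k-V_j\le L\}\to0$ as $j\to\infty$.
\end{itemize}
In particular, suitable heights exist if and only if (A) holds. When $\inf n_k>0$, (A) says that $n_k\to\infty$ and $\sum n_k^{-2}=\infty$.
\end{theo}

Thus the intensities may grow arbitrarily slowly. Sufficiency will follow from a quantitative statement.

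\begin{theo}\label{th:window}
There are absolute constants $K,N_0$ with the following property. Let $h_i=V_i$ for all $i$, let $N\ge N_0$ be an integer, and let $I=[h_j,h_k]$ have length in $[1,N]$. If $n_i\ge N^K$ for $j\le i\le k$, then there is a coupling such that
\[
\P\big(D(\T_I,\W_I)>1/N\big)\le e^{-N}.
\]
\end{theo}

\begin{theo}\label{th:as}
Assume that $n_k\to\infty$, $\sum n_k^{-2}=\infty$ and $h_k=V_k$.
\begin{itemize}
\item[(i)] There is an absolute constant $K$ such that, if $n_k\ge(\log k)^K$ for all large $k$, then $\T$ and a CBW $\W$ can be defined on one probability space with
\begin{equation}\label{asip}
\lim_{j\to\infty}D\big(\T_{[h_j,\infty)},\W_{[h_j,\infty)}\big)=0\quad\text{a.s.}
\end{equation}
\item[(ii)] If some coupling satisfies \eqref{asip}, then $\sum e^{-cn_k}<\infty$ for all $c>0$.
\end{itemize}
\end{theo}

Part (i) covers $n_k=k^\alpha$ for every $0<\alpha\le1/2$. For nondecreasing $(n_k)$, the conclusion of (ii) means that $n_k/\log k\to\infty$, so the threshold for \eqref{asip} is polylogarithmic. We do not determine it exactly: our $K$ is large, and we do not know whether \eqref{CMT} implies \eqref{asip}.

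As in \cite[Cor.~5.2]{CMT}, the three theorems can be projected on the plane, equipped with the induced distances. They then compare the radial Poisson tree with the out-radial Brownian web.

\section{Elements on the two models}\label{s:basic}

In this section and the next, $h_k=V_k$. We work on an interval $I$ bounded by slices, on which all intensities are at least a large number $n$. The letters $c,C$ denote positive absolute constants. Since $\sigma_k^2\ge1/(4n_k^2)$,
\begin{equation}\label{sum}
\sum_{k:\,[h_{k-1},h_k]\subset I}e^{-\delta n_k}\le4|I|\sup_{x\ge n}x^2e^{-\delta x},\qquad\delta>0 .
\end{equation}

It is convenient to give each empty slice one uniform point. By \eqref{sum}, the probability that this changes anything is at most $C|I|e^{-n/2}$, and so is the total variance added to an ancestor line. Let $\Tb$ be the set of ancestor lines of \emph{all} the points of the slices, for this modified rule. The \emph{two models} are $\Tb$ and $\W$, and the lemmas of this section hold for both.

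Times at which we start paths or use the Markov property are rounded to the next slice. The rounding is at most $n^{-2}$, far below all the time scales that appear.

\begin{lem}\label{l:coal}
Two paths started on a slice at distance $\delta\le1$ are still distinct after a time $t\le1$ with probability at most $C\delta/t$. At that time, the paths issued from the whole slice occupy on average at most $C/t$ points modulo $1$.
\end{lem}

\begin{proof}
The distance $Y$ between the two paths is a martingale in $[0,1]$, absorbed at $0$ and $1$. Hence $\Var\,Y_t\le\delta$ and $\P(Y_t=1)\le\delta$, and it suffices to show that $\Var\,Y_t\ge ct\,\P(0<Y_t<1)$. This is clear for $\W$. For $\Tb$ it follows by summing the one-step bound
\[
\Var\,Y'\ge c\,n_k^{-2}\,\P(0<Y'<1),\qquad Y'=F_k(y)-F_k(0),\quad0<y<1 .
\]
To prove it, assume by symmetry that $y\le1/2$. The discontinuities of $F_k$ have intensity at most $2n_k$, so $q=\P(Y'>0)\le2n_ky$. If $n_ky\le1/4$, the Cauchy--Schwarz inequality gives $\Var\,Y'\ge y^2(1-q)/q\ge q/(8n_k^2)$. Otherwise put $u=1/(16n_k)$. With probability at least $c$, $\Xi_k$ meets $[u,2u]$ and $[y-2u,y-u]$ and avoids $[-2u,u)$ and $(y-u,y+2u]$. Then $Y'\le y-2u$, which gives the bound.

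For the second assertion, apply the first to the neighbouring points of a dyadic grid and let its mesh tend to $0$.
\end{proof}

The next lemma compares the paths with independent walks, in the spirit of \cite{KL}. It does not try to match the coalescences of two models, and so its failure probability is very small.

\begin{lem}\label{l:drive}
Let $r$ be small and $n\ge r^{-50}$. Consider, during a time at most $1$, the paths $\pi_1,\dots,\pi_m$ issued from $m\le1/r$ given points of a slice. They can be coupled with independent BMs $B_1,\dots,B_m$ from the same points so that the following holds with probability at least $1-\exp(-r^{-2})$. For each $i$, $|\pi_i-B_i|\le r^{15}$ up to and including the first time $\pi_i$ meets modulo $1$ a path of smaller index.
\end{lem}

\begin{proof}
Only $\Tb$ needs a proof. Take first $m=1$, and put the time origin on the initial slice. The variable $\Lambda_k$ is distributed as a BM at an independent exponential time of mean $1/(2n_k^2)$. So, outside an event of probability $\sum e^{-n_k}$, we can write $\pi_1(h_k)=B_1(\Gamma_k)$, where $\Gamma_k$ is a partial sum of such times. We have $\E\exp(\pm n(\Gamma_k-\E\Gamma_k))\le C$ and $|\E\Gamma_k-h_k|\le\sum e^{-n_k}$. By Doob's inequality, $\max_k|\Gamma_k-h_k|\le r^{41}$ except with probability $\exp(-cr^{-9})$. The modulus of continuity of $B_1$ now shows that, except with probability $\exp(-cr^{-3})$,
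\begin{equation}\label{one}
|\pi_1-B_1|\le r^{19},\quad\text{and $\pi_1$ moves by at most $r^{19}$ in any time interval of length $2r^{41}$.}
\end{equation}

For general $m$, call a step \emph{free} if, before it, the distinct positions modulo $1$ are more than $2r^{42}$ apart. In a free step, the increments from these positions are read in disjoint arcs of radius $r^{42}$, unless one of the arcs contains no Poisson point. They can thus be coupled with independent copies, and by \eqref{sum} all these couplings succeed except with probability $\exp(-r^{-7})$. Use fresh independent increments at the other steps, and for the paths that have met a path of smaller index. We obtain independent walks $S_1,\dots,S_m$, and we attach a BM $B_i$ to each $S_i$ as above.

Cover the steps that are not free by successive time intervals of length $r^{41}$, each beginning with the first such step not yet covered. By Lemma \ref{l:coal}, each complete interval contains a coalescence with conditional probability at least $1/2$. There are fewer than $m$ coalescences. Hence at most $r^{-3}$ intervals are used, except with probability $\exp(-cr^{-3})$. Until $\pi_i$ meets a path of smaller index, $\pi_i-S_i$ is constant outside these intervals, and by \eqref{one} it changes by at most $2r^{19}$ in each. Thus $|\pi_i-B_i|\le3r^{16}$.
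\end{proof}

A set of paths is called \emph{$N$-regular} if each of them moves by at most $N^{-2}$ in every time interval of length $N^{-6}$. From now on $N$ is a large integer.

\begin{lem}\label{l:reg}
If $|I|\le2N$ and $n\ge N^{2200}$, each model is $N$-regular on $I$ with probability at least $1-e^{-cN^2}$.
\end{lem}

\begin{proof}
Every $N^{-6}$ units of time, start paths from a grid of mesh $N^{-2}/10$. By Lemma \ref{l:drive} with $m=1$ and $r=N^{-44}$, all of them move by less than $N^{-2}/10$ during a time $3N^{-6}$, except with probability $e^{-cN^2}$. Every path is trapped between two nearby paths of this family.
\end{proof}

\section{Coupling on a window}\label{s:window}

\subsection{Copying one block}

We first copy a coalescence pattern from one model to the other. The copy succeeds with overwhelming probability, but its law is only approximately correct.

\begin{lem}\label{l:copy}
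Let $r$ be small and $n\ge r^{-50}$. Let $P,P'$ be the laws of the two models, in either order, on an interval of length $t\in[r,1]$. Let $x_1,\dots,x_m\in[0,1)$ be at mutual distances at least $r$ modulo $1$, and let $|x_i'-x_i|\le r^6$. One can construct a configuration $\omega$ of law $P$, an event $S$ with $\P(S^c)\le e^{-1/r}$, and on $S$ a configuration $\omega'$, such that:
\begin{itemize}
\item[(a)] $\P(S,\ \omega'\in\cdot\,)\le(1+r)P'$;
\item[(b)] on $S$, the paths of $\omega$ from the points $x_i+\Z$ and those of $\omega'$ from the points $x_i'+\Z$ coalesce in the same groups. Their endpoints differ by at most $r^6$. Each gap between consecutive endpoints in $\omega'$ is at least $1-r$ times the corresponding gap in $\omega$.
\end{itemize}
\end{lem}

\begin{proof}
There are at most $2^m$ possible groupings. Fix one, with $p$ groups per period. Let $L_i$ and $R_i$ be the leftmost and rightmost paths of the $i$-th group, with $L_{p+1}=L_1+1$. The grouping occurs if and only if, for every $i$, $R_i$ meets $L_i$ and does not meet $L_{i+1}$.

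Apply Lemma \ref{l:drive} to these extreme paths, listing the $L_i$ first. Let $B_i$ be the BM attached to $L_i$, and $\hat B_i$ the one attached to $R_i$ when the group is not a singleton. Write $B$ for the vector of all these BMs, $y$ for its starting point, and $y'$ for the corresponding vector of points $x_i'$. Put $\Delta=r^{15}$ and $B_{p+1}=B_1+1$. For $u\in\R$, let $G(u)$ be the set of trajectories such that, for every $i$,
\begin{itemize}
\item $B_{i+1}-B_i>u$ on $[0,t]$;
\item if $\hat B_i$ is present, there is $t_i\le t$ with $\hat B_i(t_i)-B_i(t_i)<-u$ and $B_{i+1}-\hat B_i>u$ on $[0,t_i]$.
\end{itemize}
In either model, when the conclusion of Lemma \ref{l:drive} holds,
\begin{equation}\label{sandwich}
B\in G(3\Delta)\ \Longrightarrow\ \text{the grouping occurs}\ \Longrightarrow\ B\in G(-3\Delta).
\end{equation}
For the second implication, take for $t_i$ the meeting time of $L_i$ and $R_i$. For the first, suppose that there is a first time $t^*$ at which some $R_i$ meets $L_{i+1}$. Up to $t^*$, the left paths follow their BMs, so they stay apart, and $R_i$ has not met $L_i$. Hence $R_i$ follows $\hat B_i$ up to $t^*$. Now $t^*\le t_i$ contradicts $B_{i+1}-\hat B_i>3\Delta$, while $t_i<t^*$ contradicts $R_i\ge L_i$. So $t^*$ does not exist, and the inequality at $t_i$ forces $R_i$ to meet $L_i$.

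\smallskip
We now send $G(-3\Delta)$ into $G(3\Delta)$. Let $\lambda=1/(1+9\Delta p)$, and let $\Phi$ be the affine map
\[
B_i\mapsto\lambda(B_i+9\Delta i),\qquad\hat B_i\mapsto\lambda\big(\hat B_i+9\Delta(i-1)\big).
\]
The choice of $\lambda$ makes this formula consistent with $B_{p+1}=B_1+1$. Since $6\lambda\ge3$, $\Phi$ turns the inequalities defining $G(-3\Delta)$ into those defining $G(3\Delta)$.

It remains to correct the variance, the duration and the starting point. Put $s=r^4$ and $s_0=(1-\lambda^2)t\le18r^{14}$. Let $\beta$ be an independent BM from $0$, and let $e=y'+\beta(s_0)-\Phi(y)$. Define
\[
\tilde B(u)=y'+\beta(u)\quad(u\le s_0),\qquad
\tilde B(s_0+u)=\Phi\big(B(u/\lambda^2)\big)+(1-u/s)^+e\quad(0\le u\le\lambda^2t).
\]
This is a BM on $[0,t]$ started at $y'$, with drift $-e/s$ on $[s_0,s_0+s]$. Its density with respect to Wiener measure is
\[
Z=\exp\Big(-\tfrac1s\big\langle e,\tilde B(s_0+s)-\tilde B(s_0)\big\rangle-\tfrac1{2s}|e|^2\Big).
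\]
Except with probability $\exp(-cr^{-2})$, we have, coordinatewise, $|\beta|\le r^6$ on $[0,s_0]$, $|B-y|\le r/10$ on $[0,2s]$, and $|B|\le1/r$ on $[0,t]$. On this event $|e|_\infty\le3r^6$, and $\tilde B$ stays within $r/5$ of $y$ until time $s_0+s$. Therefore $Z\le e^{3r^2}\le1+r$. If moreover $B\in G(-3\Delta)$, then all $t_i>2s$, because the starting points are $r$-separated, and $\tilde B\in G(3\Delta)$.

Consider the coupling of Lemma \ref{l:drive} for $P'$ and $y'$, and draw $\omega'$ from its conditional law given that the BMs equal $\tilde B$. The pair $(\tilde B,\omega')$ has density $Z$ with respect to that coupling. So the probability that $Z\le1+r$ and the conclusion of Lemma \ref{l:drive} fails for $\omega'$ is at most $2\exp(-r^{-2})$.

Suppose that $\omega$ has the fixed grouping and that none of the exceptional events occurs. By \eqref{sandwich}, $\omega'$ has the same grouping. The endpoints differ by at most $Cr^{13}$. A gap of length $g$ in $\omega$ becomes a gap of length at least $\lambda(g+7\Delta)-2\Delta\ge\lambda g$. This is (b).

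Carry out this construction for every grouping with the same $\omega$, and keep the one that corresponds to the grouping of $\omega$. It fails with probability at most $2^{1/r}\exp(-cr^{-2})$. Each grouping contributes to the law of $\omega'$ at most $1+r$ times the restriction of $P'$ to that grouping. Summing gives (a).
\end{proof}

\subsection{Comparison of marked windows}

For Section \ref{s:as} we need to match a little more than the sets of paths. Let $I=[t_0,t_1]$. The \emph{merging time} $\tau(\pi_1,\pi_2)$ is the first $t\ge t_{\pi_1}\vee t_{\pi_2}$ from which the two paths agree, or $t_1$ if there is none. Let $D_2(\chi,\chi')$ be the Hausdorff distance between the sets of triples $(\pi_1,\pi_2,\tau(\pi_1,\pi_2))$ formed from $\chi$ and from $\chi'$. It dominates $D$. Coalescence times of pairs were added to the topology of the Brownian web by Fontes \cite{Fontes}.

In either model, let $\pi^*$ be the path issued from $(0,t_0)$. Let $b=\pi^*(t_1)-U$, with $U$ uniform on $(0,1)$ and independent. Thus $b$ is uniform modulo $1$ and independent of the paths. Let $\Cc$ be the set of paths on $I$ that end in $[b,b+1]$; its integer translates give back all the paths. The \emph{marked window} is $X=(\pi^*,b,\Cc)$, and
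\[
\dd(X,X')=d(\pi^*,\pi'^*)\vee|b-b'|\vee D_2(\Cc,\Cc').
\]
The sets of triples are relatively compact, so after taking closures $X$ lives in a Polish space. We write $A^\eps$ for the open $\eps$-neighbourhood of a set $A$.

\begin{pro}\label{p:ratio}
Let $1/2\le|I|\le N$ and $n\ge N^{2200}$. Let $\nu,\nu'$ be the laws of the marked window in the two models, in either order. One can construct $X$ of law $\nu$, an event $S$, and on $S$ a marked window $X'$ with $\dd(X,X')<1/N$, such that for all measurable $A$,
\[
\P(S,\,X\in A)\ge(1-1/N)\,\nu(A)-e^{-N},\qquad\P(S,\,X'\in A)\le(1+1/N)\,\nu'(A).
\]
\end{pro}

\begin{proof}
Put $r=N^{-44}$.

\smallskip\noindent\textbf{Step 1: A random skeleton.}
Cut $I$ into $k\le N^{10}$ equal parts of length between $N^{-9}$ and $2N^{-9}$. Just above the $i$-th cut point, take $N^{34}$ candidate times with spacing $N^{-43}/2$, and choose $u_i$ uniformly among them. Put $u_0=t_0$ and $u_k=t_1$. At each time $u_i$, $i<k$, place a uniformly shifted grid of mesh $N^{-10}$. All these choices are independent, and independent of $X$. The \emph{skeleton} consists of $\pi^*$ and of the paths issued from the grids. It has at most $2N^{20}$ paths modulo $1$.

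Given the choices, the following holds in either model, except with probability $e^{-cN^2}$:
\begin{equation}\label{net}
\text{each path born before $t_1-2N^{-6}$ has joined the skeleton by some time $u_i\le t_\pi+N^{-6}$.}
\end{equation}
Indeed, by Lemma \ref{l:coal}, the paths born before $u_i$ occupy on average at most $CN^9$ points modulo $1$ at time $u_{i+1}$. In every later block, each of them merges with the path from the nearest grid point with conditional probability at least $1/2$. A union bound after $N^2$ blocks gives \eqref{net}.

\smallskip\noindent\textbf{Step 2: Separation.}
Say that $u_i$ is \emph{separated} if the grid points and the distinct positions of the older skeleton paths at that time are at mutual distances at least $r$. We claim that, for every $A$,
\begin{equation}\label{sep}
\P(X\in A,\ \text{some $u_i$ with $i<k$ is not separated})\le2N^{-2}\nu(A)+e^{-2N}.
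\end{equation}
Fix the choices of index smaller than $i$. Call a candidate for $u_i$ bad if two distinct older skeleton paths are within distance $r$ at that time. By Lemma \ref{l:coal}, they then merge before the next candidate with conditional probability at least $1/2$. So there are at most $N^{22}$ bad candidates, except with probability $e^{-N^2}$. When this bound holds, the conditional probability given $X$ that $u_i$ is bad is at most $N^{-12}$. The conditional probability that the new grid comes within $r$ of an older path is at most $4N^{30}r$. Summing over $i$ gives \eqref{sep}.

\smallskip\noindent\textbf{Step 3: Construction of $X'$.}
Given the choices, apply Lemma \ref{l:copy} to the blocks $[u_i,u_{i+1}]$ in turn, with $x,x'$ the current positions of the two skeletons. Stop if $u_i$ is not separated or if the copy fails, and in that case complete $X$ with independent blocks. At time $t_1$, the point $b$ lies in a gap between skeleton paths. Put $b'$ in the corresponding gap of the copy, at the same relative position.

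On success, each new block of $X'$ has conditional law at most $1+r$ times the correct one, and $b'$ modulo $1$ has conditional density at most $1/(1-r)$. So, given the choices, the law of $X'$ is at most $(1+r)^k(1-r)^{-1}\nu'\le(1+1/N)\nu'$. Let $S$ be the event that the construction succeeds, and that both windows are $N$-regular and satisfy \eqref{net}. The two inequalities follow from \eqref{sep} and Lemmas \ref{l:reg} and \ref{l:copy}.

\smallskip\noindent\textbf{Step 4: The distance.}
On $S$, corresponding skeleton paths are within $3N^{-2}$ of each other, they merge in the same blocks, and one belongs to $\Cc$ exactly when the other belongs to $\Cc'$. Also $|b-b'|\le r^6$. A path of $\Cc$ born before $t_1-2N^{-6}$ has joined a skeleton path at a time $u_i$ given by \eqref{net}. Match it with the part after $u_i$ of the corresponding skeleton path of $X'$. Match a path born later with the path born at time $t_1$ at the nearest point of $[b',b'+1]$. This matching changes paths and merging times by at most $CN^{-2}$. The same argument applies with $X$ and $X'$ exchanged.
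\end{proof}

\subsection{An isoperimetric inequality}

From now on, $\nu$ refers to the tree and $\nu'$ to the CBW. The next proof is a canonical path argument in the sense of \cite{JS}. The time shift moves the window continuously, preserves its law, and leads to an almost independent copy.

\begin{lem}\label{l:iso}
If $I$ has length $L\in[1/2,N]$, then for every Borel set $A$,
\[
\nu'(A^{1/N}\setminus A)\ge N^{-10}\min\big(\nu'(A),\nu'(A^c)\big)-e^{-2N}.
\]
\end{lem}

\begin{proof}
Consider $\W_{[0,\infty)}$, its path $\pi^*$ from the origin, and the set $\Cc^*$ of lifted paths that eventually merge with $\pi^*$. At a fixed time $t$, the points from which a path of $\Cc^*$ starts form a.s.\ an interval $[b_t,b_t+1]$. Modulo $1$, $b_t$ depends only on the web above $t$, and it is uniform by rotation invariance. Let $X_u$ be the triple $(\pi^*,b_{u+L},\Cc^*)$, restricted to $[u,u+L]$ and translated by $(-\pi^*(u),-u)$. It has law $\nu'$ and is independent of the web below $u$.

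Let $u_*=L+N^2$. Except with probability $Ce^{-cN^2}$, all the paths issued from height $L$ coalesce modulo $1$ before $u_*$, and then $X_0$ is determined by the web below $u_*$. Hence
\[
\P(X_0\in A,\ X_{u_*}\notin A)\ge\nu'(A)\nu'(A^c)-Ce^{-cN^2}.
\]

Suppose that $s\le N^{-6}$ and that $\W$ is $N$-regular on $[u,u+L+s]$. Then $\dd(X_u,X_{u+s})\le CN^{-2}$. Indeed, a path of $\Cc^*$ born before $u+L$ is matched with itself, and merging times move by at most $s$. A path of $\Cc^*$ born in $[u+L,u+L+s]$ cannot cross the paths of $\Cc^*\pm1$. It therefore stays within $N^{-2}$ of $[b_{u+L},b_{u+L}+1]$ during that time, and is matched with a path born at time $u+L$.

Divide $[0,u_*]$ into at most $2N^8$ such steps. If $X_0\in A$ and $X_{u_*}\notin A$, one of the steps leaves $A$. By Lemma \ref{l:reg}, the probability of this is at most $2N^8\big(\nu'(A^{1/N}\setminus A)+e^{-cN^2}\big)$.
\end{proof}

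\subsection{Proof of Theorem \ref{th:window}}

We prove a version with weights, which is needed in Section \ref{s:as}.

\begin{pro}\label{p:weight}
Let $1/2\le|I|\le N$, let $M\ge N^2$ be an integer, and let $n\ge M^{13200}$. Let $f,f'$ be functions of the marked window, with values in $(0,e^N]$, such that:
\begin{itemize}
\item[(a)] $|f(X)/f'(X')-1|\le N^{-12}$ whenever $X,X'$ are $M$-regular and $\dd(X,X')<M^{-6}$;
\item[(b)] $\int(1+f')\ind_{f'\notin[1/4,4]}\,d\nu'\le\delta\le1/2$.
\end{itemize}
Then the probability measures $\mu,\mu'$ proportional to $f\nu,f'\nu'$ have a coupling with $\P(\dd(X,X')>2/N)\le\delta+e^{-2N}$.
\end{pro}

\begin{proof}
Put $\eps=M^{-6}$. Apply Proposition \ref{p:ratio} in both directions, with $M^6$ in place of $N$. Discard the windows that are not $M$-regular by Lemma \ref{l:reg}, and integrate $f\ind_A$ and $f'\ind_A$ using (a). This compares $f\nu$ and $f'\nu'$, and in particular their total masses. The mass of $f'\nu'$ lies in $[1/8,5]$ by (b). After normalization we get, with $\eta=CN^{-12}$ and for all Borel $A$,
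\[
\mu(A)\le(1+\eta)\mu'(A^\eps)+e^{-3N},\qquad\mu'(A)\le(1+\eta)\mu(A^\eps)+e^{-3N}.
\]
Let $B=A^\eps$, so that $(B^c)^\eps\subset A^c$. The first inequality for $A$ and the second for $B^c$ give
\[
\mu(A)\le\mu'(B)+\eta\min\big(\mu'(B),\mu'(B^c)\big)+e^{-3N}.
\]
By (b) and Lemma \ref{l:iso}, the minimum is at most $CN^{10}\big(\mu'(B^{1/N}\setminus B)+\delta+e^{-2N}\big)$. Since $\eta N^{10}\to0$,
\[
\mu(A)\le\mu'(A^{2/N})+\delta+e^{-2N}\qquad\text{for all Borel }A.
\]
By Strassen's theorem \cite{Strassen}, this implies the existence of the coupling.
\end{proof}

Take $f=f'=1$, $\delta=0$ and $M=N^2$. If $\Tb_I$ is $N$-regular, then $|F_k(x)-x|\le N^{-2}$ for every $x$ and every step in $I$. If moreover no slice is empty, then $D(\T_I,\Tb_I)\le2N^{-2}$. Replacing $N$ by $3N$ gives Theorem \ref{th:window}. \qed

\section{Convergence in distribution}\label{s:weak}

Here we prove Theorem \ref{th:weak}, with the original rule for empty slices.

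\medskip\noindent\textbf{Sufficiency.}
Condition (A) implies $\sigma_k\to0$. Fix $L$ large and $N>L$, and consider the slices $k\ge j$ with $V_k-V_j\le L$. By (A), those with $n_k<N^K$ are all empty with probability $1-o(1)$ as $j\to\infty$, and their total variance is $o(1)$. Remove them, and place the other slices at the heights given by their cumulated variances. Theorem \ref{th:window} couples the resulting tree with $\W$.

When the removed slices are empty, $\T^{(j)}$ is obtained from this tree by a continuous nondecreasing time change. By (B), the time change is within $o(1)$ of the identity. The paths of $\W$ are equicontinuous on bounded intervals, so $D(\T^{(j)}_{[0,L-1]},\W_{[0,L-1]})\le3/N$ with probability at least $1-e^{-N}-o(1)$. On this event, a path born after $L-1$ is at $d_O$-distance $O(1/L+1/N)$ from a path of the other set born near the same abscissa and near time $L-1$. So the Hausdorff distance for $d_O$ is $O(1/L+1/N)$. Let $L$ and $N$ tend to infinity.

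\medskip\noindent\textbf{Necessity.}
Suppose that $\T^{(j)}$ converges to the CBW. The limit has paths born at all times. Hence $h_{j+1}-h_j\to0$, and the first nonempty slice above $h_j$ is at height $h_j+o(1)$ in probability. From that slice on, the shifted ancestor line $\gamma_j$ of $(0,h_j)$ is a path of $\T^{(j)}$. By tightness, its largest step during the time interval $[1,4]$ tends to $0$ in probability. The steps being independent, for every $\eps>0$,
\begin{equation}\label{small}
\sum_{k:\,t<h_k\le t+1}\P(|\xi_k|>\eps)\to0\qquad(t\to\infty).
\end{equation}
In particular $\sigma_k\to0$, and $\gamma_j$ is at distance $o(1)$ in probability from a path of $\T^{(j)}$. The CBW has a unique path from the origin, so $\gamma_j$ converges in law to a BM modulo $1$, and its lift to a BM.

The variable $\gamma_j(t)$ is a sum of independent centred variables bounded by $1/2$. If $v$ is its variance, its fourth moment is at most $3v^2+v$. Tightness and the Paley--Zygmund inequality show that $v$ stays bounded, and then $v\to t$ by uniform integrability. The convergence is locally uniform in $t$, by monotonicity. This gives $V_k\to\infty$ and (B). Finally, $\P(|\xi_k|>1/4)=e^{-n_k/2}-e^{-n_k}\ge c_An_k$ when $n_k\le A$. So \eqref{small} and (B) give (A). \qed

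\section{Almost sure convergence}\label{s:as}

Two difficulties arise when coupled windows are stacked. First, two close paths that enter the next window at slightly different points may have different fates. We therefore cut the cylinder only at rare places where one fast path collects all the others. Second, the small errors in the winding add up. We cancel them by the following lemma.

\subsection{A dyadic coupling}

The proof uses the dyadic blocks of Koml\'os, Major and Tusn\'ady \cite{KMT}, inside a continuity equation.

\begin{lem}\label{l:dyadic}
Let $T$ be a power of $2$ and $q\ge2\vee\log T$. For $i\le T$, let $\beta_i,\beta_i'$ take values in $[-R,R]$, have equal means and equal variances, and have laws at Wasserstein distance $W_1$ at most $\rho$. Let $G_i$ be centred Gaussian of variance $v\ge qR^2$, all these variables being independent. Then the laws of $z=(\beta_i+G_i)_i$ and $z'=(\beta_i'+G_i)_i$ have a coupling with
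\[
\Big\|\max_{k\le T}\Big|\sum_{i\le k}(z_i-z_i')\Big|\Big\|_q\le Cq\rho .
\]
\end{lem}

\begin{proof}
Let $\varphi$ be the centred Gaussian density of variance $v$, in any dimension. Let $p_i,p_i'$ be the densities of $z_i,z_i'$. Put $\kappa_i(x)=\frac12\E\big[(\beta_i'-x)_+^2-(\beta_i-x)_+^2\big]$. It is supported in $[-R,R]$, and $\|\kappa_i\|_1\le4R^2\rho$. By Taylor's formula, $p_i'-p_i=-(\kappa_i*\varphi)'''$. So the density $\mu_t=\bigotimes_i((1-t)p_i+tp_i')$ satisfies $\partial_t\mu_t=-\sum_i\partial_i^3\mu_t^i$, where $\mu_t^i$ is obtained by replacing the $i$-th factor by $\kappa_i*\varphi$.

For $0\le l\le\log_2T$, let $e_{l,i}\in\R^T$ be $2^{-l}$ times the indicator of the dyadic block of size $2^l$ containing $i$. Let $e_{l,i}=0$ for larger $l$. Write $\partial_{l,i}$ for the derivative along $e_{l,i}$. Then
\[
\partial_i^3=\sum_l(\partial_{l,i}-\partial_{l+1,i})\,\mathcal Q_{l,i},\qquad\mathcal Q_{l,i}=\partial_{l,i}^2+\partial_{l,i}\partial_{l+1,i}+\partial_{l+1,i}^2 .
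\]
Hence $\partial_t\mu_t+\mathrm{div}(u_t\mu_t)=0$, where $u_t=\sum_{l,i}(e_{l,i}-e_{l+1,i})\,\mathcal Q_{l,i}\mu_t^i/\mu_t$.

Write a vector of law $\mu_t$ as $y+G$, with $y\in[-R,R]^T$ independent of $G$. Then
\[
\frac{\mathcal Q_{l,i}\mu_t^i}{\mu_t}(y+G)=\E\Big[\int\kappa_i(x)\,\frac{\mathcal Q_{l,i}\varphi(G+h)}{\varphi(G)}\,dx\ \Big|\ y+G\Big],\qquad h=(y_i-x)e_{0,i}.
\]
For $|h|\le2R$, the $L^{2q}$ norm of $\varphi(G+h)/\varphi(G)$ is $\exp((2q-1)|h|^2/(2v))\le e^4$. The ratio $\mathcal Q_{l,i}\varphi/\varphi$ at $G+h$ is a sum of three terms $\langle e,G+h\rangle\langle e',G+h\rangle/v^2-\langle e,e'\rangle/v$ with $|e|^2,|e'|^2\le2^{-l}$. Its $L^{2q}$ norm is thus at most $Cq2^{-l}/v$. By the inequalities of Jensen and H\"older,
\[
\|\mathcal Q_{l,i}\mu_t^i/\mu_t\|_{L^q(\mu_t)}\le CR^2\rho\,q2^{-l}/v\le C\rho2^{-l}.
\]
For fixed $k$ and $l$, the sum of the first $k$ coordinates of $e_{l,i}-e_{l+1,i}$ is bounded by $1$, and it vanishes for all but $2^{l+1}$ indices $i$. So the sum of the first $k$ coordinates of $u_t$ has $L^q(\mu_t)$ norm at most $Cq\rho$. Taking the maximum over $k$ costs a factor $T^{1/q}\le e$.

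Since $\int_0^1\!\int|u_t|^q\,d\mu_t\,dt<\infty$, the superposition principle \cite[Th.~8.2.1]{AGS} provides a random absolutely continuous curve $(Z_t)$ with marginals $\mu_t$ and $\dot Z_t=u_t(Z_t)$. Take $(z,z')=(Z_0,Z_1)$ and use Minkowski's inequality.
\end{proof}

We shall also use Sakhanenko's theorem \cite{Sakh}. If $Y_i$ are independent, centred, and satisfy $\lambda\E|Y_i|^3e^{\lambda|Y_i|}\le\E Y_i^2$, they can be coupled with independent centred Gaussian variables $g_i$ of the same variances so that
\begin{equation}\label{sakh}
\E\exp\Big(c\lambda\max_k\Big|\sum_{i\le k}(Y_i-g_i)\Big|\Big)\le1+\lambda\Big(\sum_i\E Y_i^2\Big)^{1/2}.
\end{equation}
The hypothesis holds if $|Y_i|\le1/(2\lambda)$.

\subsection{Proof of Theorem \ref{th:as} (i)}

For a large integer $m$, put $H=H_m=\lceil\log m\rceil^2$. Since $h_k\le k$, all intensities above height $m$ are at least $H^{K/3}$. By \eqref{sum}, Lemma \ref{l:reg} and the Borel--Cantelli lemma, a.s.\ only finitely many slices are empty and $\sup_x|F_k(x)-x|\to0$. So it is enough to prove \eqref{asip} for $\Tb$. Primes refer to the CBW.

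We call a quantity \emph{negligible} if it is $O(H^{-\kappa})$, where $\kappa$ depends only on $K$ and tends to infinity with $K$. A negligible quantity remains so when multiplied by a fixed power of $H$. Let $M=H^{\lfloor K/50000\rfloor}$. Call two marked windows \emph{close} if they are $M$-regular and at distance less than $M^{-6}$. Taking for $N$ a suitable power of $H$, Proposition \ref{p:weight} gives the following for $K$ large.

\begin{itemize}
\item[$(\star)$] Suppose that $1/2\le|I|\le H^C$, that $\log f,\log f'\le H^C$, that $f(X)/f'(X')-1$ is negligible for close windows, and that (b) holds with $\delta=e^{-cH^2}$. Then the two weighted laws can be coupled at a negligible distance, except with probability $2e^{-cH^2}$.
\end{itemize}

\subsubsection*{Step 1: Sweeps}

Fix a small $\eps$ and an interval $J$, bounded by slices, of length in $[\eps^3,2\eps^3]$. In this step we rescale $J$ affinely to $[0,1]$. Let $\Sc$ be the set of the paths $t\mapsto\max(x,3t)$ born at some time $s\in[0,1]$ at some point $x\in[3s,3s+1]$. Put $\disp(\pi)=\pi(1)-\pi(t_\pi)$ and
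\[
\psi(\pi_1,\pi_2)=\min\big(\disp(\pi_1),\ \disp(\pi_2),\ \tfrac12-|\pi_1(1)-\pi_2(1)|\big).
\]
For a configuration $\omega$ on $J$, define the rotation invariant quantities
\[
\theta(\omega)=\inf_{y\in\R}D(\omega,y+\Z+\Sc)+\sup_{\pi_1,\pi_2\in\omega}\Big(\tau(\pi_1,\pi_2)-1+\frac{\psi(\pi_1,\pi_2)}3\Big)^+,\qquad w=(1-\theta/\eps)^+ .
\]
The function $\theta$ is Lipschitz for $D_2$. We call $\omega$ a \emph{sweep} if $w>0$.

In a sweep, a path with $\disp>3\eps$ ends within $\eps$ of $y+\Z$, for a suitable $y$. After an integer translation, two such paths have $\psi>3\eps$, hence $\tau<1$. So all these paths end at the same point modulo $1$. This applies to the paths born at time $0$, which in fact merge modulo $1$ before time $0.9$. The monotone map from the bottom to the top of $J$ thus has exactly one jump per period, which we call the \emph{entrance}.

Normalize the sweep by translating its entrance to $0$, and let $a$ be the common endpoint of the paths issued from $(0,1)\times\{0\}$. Comparing the starting points of these paths with those of $y+\Sc$ shows that one can take $|y|\le4\eps$. Hence a normalized sweep satisfies:
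\begin{itemize}
\item[(S1)] $D(\omega,\Z+\Sc)\le5\eps$;
\item[(S2)] a path from $(x,0)$, $0<x<1$, stays within $5\eps$ of $\max(x,3t)$ and ends at $a$;
\item[(S3)] every path with $\disp>3\eps$ ends in $a+\Z$.
\end{itemize}

For the CBW, $\E'w\ge c(\eps)>0$. To see this, require the path $\gamma$ from the origin to stay within $\eps/100$ of $3t$. Given $\gamma$, the other paths, stopped when they meet $\gamma+\Z$, can be taken from an independent CBW. Since the true length of $J$ is at most $2\eps^3$, with probability at least $1/2$ they all move by less than $\eps/100$ before being stopped. A path then stays near its starting point until a translate of $\gamma$ collects it. If its displacement exceeds $\eps/100$, it is collected before time $1-\disp/3+\eps/100$. This gives $\theta\le\eps/2$.

Moreover $\P'(w>0,\ a\in dx)\le C\eps^{-3/2}dx$, because after time $0.9$ the surviving path makes an independent Gaussian increment.

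\subsubsection*{Step 2: Sweeps with equal moments in the two models}

Let $J_m$ be such an interval for $\eps=\eps_m$, beginning at the first slice above $m$. We let $\eps_m$ decrease to $0$ so slowly that all constants depending only on $\eps_m$, and their inverses, are at most $H_m$. For $a_0\in\R$, put
\[
\zeta=H^2(a-a_0),\qquad w_m'=w\,(1-|\zeta|)^+ .
\]
By averaging over $a_0$, we can choose it so that $\E'w_m'\ge c(\eps)H^{-2}$. Under the law of the CBW weighted by $w_m'$, $\zeta$ has a density bounded by $C(\eps)$. So the Gram matrix of $1,\zeta,\zeta^2$ under this law has an inverse bounded by $C(\eps)$, and $\Var\,a\ge H^{-5}$.

Consider two close windows containing $J_m$. Their restrictions to $J_m$ are at $D_2$-distance at most $M^{-6}$ before rescaling. (Paths in different translates of $\Cc$ do not merge, and a matched path born just above $J_m$ is replaced by the path born at the top of $J_m$ at the same abscissa.) So the two values of $w$ differ by a negligible amount.

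If both configurations are sweeps, the two values of $a$ differ by at most $3M^{-2}$. Indeed, $a$ is the supremum of $\disp$ over the paths born at the bottom. By regularity, a path born within time $M^{-6}$ of the bottom lies to the left of the path from the bottom that starts $2M^{-2}$ further to the right.

By Proposition \ref{p:ratio} and Lemma \ref{l:reg}, the expectations of $w(1-|\zeta|)^+\zeta^j$, $0\le j\le4$, in the two models therefore differ by negligible amounts. Inverting the Gram matrix, we find a quadratic polynomial $\mathsf p$, with $\mathsf p-1$ negligible on $[-1,1]$, such that the weight $w_m=w(1-|\zeta|)^+\mathsf p(\zeta)$ for the tree satisfies
\begin{equation}\label{moments}
\E[w_m\,a^j]=\E'[w_m'\,a^j],\qquad j=0,1,2 .
\end{equation}

\subsubsection*{Step 3: Cutting the cylinder}

We use a splitting in the manner of Nummelin \cite{Numm}. Given the configuration, \emph{flag} the intervals $J_m$ independently, with probability $H_m^{-6}w_m$ in the tree and $H_m^{-6}w_m'$ in the CBW. By \eqref{moments}, in both models the flags are independent Bernoulli variables with the same parameters $p_m\in[H_m^{-9},H_m^{-6}]$. We use the same flags for both and condition on them.

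The flagged intervals cut the cylinder into \emph{windows}. By the Borel--Cantelli lemma, and after discarding an initial part, the window above a flagged $J_m$ has length between $1/2$ and $H_m^{10}$. Given the flags, the windows and the flagged sweeps are independent and rotation invariant in law. Let $X_1,X_2,\dots$ be the marked windows, $b_i$ the mark of $X_i$, and $a_i$ the value of $a$ for the sweep that follows it.

The law of $X_i$ is $f\nu$, where $f=\prod(1-H_m^{-6}w_m)/(1-p_m)$, the product being over the intervals $J_m$ inside the window. The law of $X_i'$ is $f'\nu'$, defined in the same way. There are at most $H^{10}$ independent factors, each with mean $1$ and logarithm $O(H^{-6})$. By Hoeffding's lemma, $\E f^s\le\exp(Cs^2H^{-2})$ for $|s|\ge1$, and likewise for $f'$. Hence
\begin{equation}\label{flat}
\int(1+f')\ind_{f'\notin[1/2,2]}\,d\nu'\le e^{-cH^2}.
\end{equation}
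Together with Step 2, this shows that $(\star)$ applies to $f$ and $f'$.

We next compare the laws of $b_i$ and $b_i'$. The entrance of a flagged sweep is uniform and independent of the normalized sweep. So the increment across it of a path from a fixed point is $a$ minus an independent uniform variable. By \eqref{moments}, this increment has the same first two moments in both models. So does the unconditioned increment across any interval bounded by slices, up to the variance added for empty slices, which is $O(e^{-H^2})$. By subtraction, the same holds across an unflagged $J_m$. The increments of $\pi^*$ across disjoint intervals are independent. Therefore $b_i$ and $b_i'$ have the same mean and variance up to $O(e^{-cH^2})$, and these variances are at least $1/12$.

Without weights, $\E e^{s\pi^*(t_1)}\le\exp(Cs^2H^{10})$ for $|s|\le1$. By the Cauchy--Schwarz inequality, truncating $b_i$ or $b_i'$ at $\pm H^6$ changes it with probability at most $e^{-cH^2}$, and changes its first two moments by at most $e^{-cH^2}$. Let $\beta_i$ be the truncation of $b_i$. Let $\beta_i'$ be the increasing affine image of the truncation of $b_i'$ that has exactly the mean and variance of $\beta_i$. The coefficients of this affine map are within $e^{-cH^2}$ of those of the identity. By $(\star)$, the distance $W_1$ between the laws of $\beta_i$ and $\beta_i'$ is negligible.

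\subsubsection*{Step 4: Control of the winding}

We group the pairs (window, next sweep) into successive \emph{epochs}. An epoch that begins just above $J_m$ contains $TQ$ pairs, where $H=H_m$, $Q=H^{21}$ and $T$ is the power of $2$ in $[2m,4m)$. It ends between heights $2m$ and $m^2$, so all the parameters $H_{m'}$ that it involves lie in $[H,4H]$. We claim that, for $K$ large, the marked windows and normalized sweeps of an epoch can be coupled so that, except with probability $e^{-cH}$,
\begin{equation}\label{epoch}
\max_i\dd(X_i,X_i')\le\frac1H,\qquad\max_k\Big|\sum_{i\le k}(b_i+a_i-b_i'-a_i')\Big|\le\frac3H ,
\end{equation}
where the indices run over the epoch.

By \eqref{moments}, $a_i$ and $a_i'$ have the same mean and the same variance, which is at least $H^{-6}$. They lie within $2H^{-2}$ of their mean. Apply \eqref{sakh} with $\lambda=H^2/4$. It allows us to replace $(a_i)$ and $(a_i')$ by Gaussian vectors $(g_i)$ and $(g_i')$ with the same law, independent of the windows of their model. Each replacement changes the partial sums by at most $1/H$, except with probability $e^{-cH}$. Write $g_i=g_i^0+g_i^1$ with independent Gaussian terms, where $g_i^0$ is centred of variance $H^{-6}$. The $g_i^1$ will not be modified.

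Divide the indices into $T$ groups of $Q$ consecutive ones. We pass from the tree to the CBW in $Q$ rounds. In round $j$, the $j$-th window $X$ of each group is replaced by a window $X'$ of the CBW, and the other windows are untouched. Let $G$ be the sum of the $g_i^0$ over the group. It has variance $v=H^{15}$. Put $z=\beta(X)+G$.

We first couple the $T$ variables $z$ with their analogues $z'$ by Lemma \ref{l:dyadic}, with $q=H$ and $R=CH^6$. Except with probability $e^{-cH}$, all the partial sums of $z-z'$ are negligible and all $|z|,|z'|\le H^8$. Given $z$, the law of $X$ is proportional to
\[
f(X)\exp\Big(\frac{2z\beta(X)-\beta(X)^2}{2v}\Big)\,\nu(dX),
\]
and a similar formula holds for $X'$ given $z'$. The exponents are $O(1/H)$, and they differ by a negligible amount for close windows. In view of \eqref{flat}, $(\star)$ couples these conditional laws at a negligible distance. We do so independently in the different groups.

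Now put $G'=z'-\beta'(X')$. It is centred Gaussian of variance $v$, and independent of $X'$. Add $(G'-G)/Q$ to each $g_i^0$ of the group. The differences $g_i^0-G/Q$ are independent of $G$ and were not used. So the new $g_i^0$ are again i.i.d.\ with the same law, and independent of the current windows.

In this round, the partial sums of $b_i+g_i$ change by a negligible amount, except with probability $e^{-cH}$. At the ends of the groups, this follows from the bound on the partial sums of $z-z'$, since $|b-\beta|$ and $|b'-\beta'|$ are at most $e^{-cH^2}$ when no truncation occurs. Inside a group, the additional change is at most $|b-b'|+|G-G'|$, which is negligible.

The number $Q$ of rounds is a fixed power of $H$, so the total change is still negligible. We now fix $K$ so large that the negligible errors are at most $1/H$. Composing the successive couplings proves \eqref{epoch}.

The $l$-th epoch has $H\ge cl^2$. Couple the epochs independently. By the Borel--Cantelli lemma, a.s.\ $\dd(X_i,X_i')\to0$, and the series $\sum_i(b_i+a_i-b_i'-a_i')$ converges to some $\alpha$.

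\subsubsection*{Step 5: Assembling the pieces}

Let $x_1$ be uniform on $[0,1)$ and independent of all the pieces. Put
\[
x_1'=x_1+\alpha,\qquad x_{i+1}=x_i+b_i+a_i,\qquad x_{i+1}'=x_i'+b_i'+a_i' .
\]
Then $x_i-x_i'\to0$. Moreover $x_1'$ modulo $1$ is also independent of the pieces. Translate the $i$-th window of the tree by $x_i$, and the next normalized sweep by $x_i+b_i$. Do the same for the CBW, and complete both below the first window independently. The windows are rotation invariant in law, and $b_i$ modulo $1$ is uniform and independent of the paths of its window. So we obtain $\Tb$ and $\W$ with their correct laws.

Let $\eta$ be a small bound for $\dd(X_i,X_i')$, $|x_i-x_i'|$ and the parameters $\eps_m$, valid from window $i_0$ on. By (S2), the path from the point $x_i$ at the bottom of window $i$ passes through $x_{i+1},x_{i+2},\dots$ at the bottoms of the next windows. For $i\ge i_0$, it stays forever within $C\eta$ of the path of $\W$ from $x_i'$. Call these two paths the main branches. Now let $\pi$ be any path of either model, born in window $i_0$ or later.

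\begin{itemize}
\item Suppose that $\pi$ is born in window $i$, below its top. Up to an integer translation it belongs to $x_i+\Cc_i$, so it has a partner in $x_i'+\Cc_i'$ at distance at most $C\eta$. Almost surely, no path born below the top of a window ends at its mark modulo $1$. A partner born at the top can be moved slightly to the interior of $x_i'+[b_i',b_i'+1]$. By (S2), the two paths stay within $C\eta$ in the next sweep and then follow the main branches.

\item Suppose that $\pi$ is born in a sweep and has $\disp(\pi)>30\eta$ there. By (S1), it has a partner in the other sweep, at distance at most $C\eta$ and with $\disp>3\eta$. By (S3), the two paths leave the sweep on the same integer translate of the main branches.

\item Suppose that $\pi$ is born in a sweep and has $\disp(\pi)\le30\eta$. The paths of $\Sc$ are monotone, so by (S1) $\pi$ moves by at most $C\eta$ in the sweep. It is thus within $C\eta$ of its own part above the sweep, to which the first case applies.
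\end{itemize}

In all cases, $\pi$ is at distance at most $C\eta$ from a path of the other model, on the whole time axis. Restricting paths to $[h_j,\infty)$ does not increase their distance. Since $\eta\to0$ as $i_0\to\infty$, \eqref{asip} follows. \qed

\subsection{Proof of Theorem \ref{th:as} (ii)}

Suppose that $\sum e^{-\delta n_k}=\infty$ for some $\delta\in(0,1/2)$. For large $k$,
\[
\P(|\xi_k|>\delta/2)=e^{-\delta n_k}-e^{-n_k}\ge\tfrac12e^{-\delta n_k}.
\]
On the other hand, $h_k-h_{k-1}\le n_k^{-2}$. By the trapping argument of Lemma \ref{l:reg}, the probability $q_k$ that some path of $\W$ moves by more than $\delta/4$ during $[h_{k-1},h_k]$ is at most $C\delta^{-1}\exp(-c\delta^2n_k^2)$. Thus $q_k=o(e^{-\delta n_k})$.

Choose disjoint finite sets of indices $E_1,E_2,\dots$ such that $q_k\le2^{-l}e^{-\delta n_k}$ on $E_l$ and $\sum_{k\in E_l}e^{-\delta n_k}\in[1,2]$. Let $E$ be their union. The steps of a fixed line of $\T$ are independent, so a.s.\ infinitely many of those indexed by $E$ exceed $\delta/2$ in absolute value. Since $\sum_{k\in E}q_k<\infty$, a.s.\ only finitely many of the corresponding intervals contain a move of $\W$ larger than $\delta/4$. Both statements concern the marginal laws only. So \eqref{asip} fails a.s.\ under every coupling. \qed

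\end{document}
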